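# The quantum Perron–Frobenius space of an arbitrary completely positive map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jaffe, Liu and Wu described the positive Perron–Frobenius eigenvectors of a completely positive map by a C\*-algebra, under a faithfulness hypothesis. We remove that hypothesis and treat the whole generalized eigenspace. It is the bijective, completely positive image of a uniquely determined C\*-algebra, and the eigenvectors correspond to the fixed points of a unipotent completely positive map on that algebra. We also give an exact algebraic formula for the size of the largest Perron Jordan block, with matching upper and lower bounds for the resolvent in the completely positive order. This extends Rothblum's nonnegative basis and index theorems to completely positive maps.

## 1. Introduction

Let $\Phi$ be a completely positive (CP) map on a finite-dimensional C\*-algebra $\mathcal M$. We assume that $\Phi$ is not nilpotent and normalize its spectral radius to $1$. Put
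$$\mathcal E=\ker(\Phi-1),\qquad \mathcal E^+=\mathcal E\cap\mathcal M^+,\qquad \mathcal G=\bigcup_k\ker(\Phi-1)^k .$$
The *index* $\nu$ is the size of the largest Jordan block of $\Phi$ at $1$.

Represent $\mathcal M$ as the block diagonal operators on a Hilbert space $H$. Extend $\Phi$ to $\operatorname{End}(H)$ by first taking the block diagonal part. This does not change $\mathcal E$, $\mathcal G$ or $\nu$. Write
$$\Phi(X)=\sum_iK_iXK_i^* .$$
The $\mathfrak F$-positive elements of planar algebras studied in [1] fall within this setting (Section 8).

### Previous results

Evans and Høegh-Krohn [2] proved that $\mathcal E^+\neq\{0\}$, and that $\dim\mathcal E=1$ when $\Phi$ is irreducible.

Let $\zeta\in\mathcal E^+$ have maximal support $p$. Let $\mathcal C_\zeta\subseteq\operatorname{End}(pH)$ be the commutant of the operators $\zeta^{-1/2}K_i\zeta^{1/2}$ and their adjoints. In Kraus notation, the structure theorem of Huang, Jaffe, Liu and Wu [1, Theorem 5.11] states that
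$$\mathcal E^+=\zeta^{1/2}\,\mathcal C_\zeta^+\,\zeta^{1/2}\tag{1}$$
under the following hypothesis.

> **(H)** Some positive functional $\omega$ with $\omega\circ\Phi=\omega$ is faithful on $p\mathcal Mp$.

The fixed points of unital CP maps were described by Choi and Effros [3] and Lindblad [4]. After conjugation by $\zeta^{1/2}$, their results show that $\operatorname{span}\mathcal E^+$ is always completely order isomorphic to some C\*-algebra.

These results do not reach beyond $\operatorname{span}\mathcal E^+$. Indeed, (H), unitality and trace preservation each force $\nu=1$. In contrast, if $\Phi(X)=KXK^*$ for a unipotent $d\times d$ Jordan block $K$, then $\operatorname{span}\mathcal E^+$, $\mathcal E$ and $\mathcal G$ have dimensions $1$, $d$ and $d^2$.

For general $\Phi$, Pascoe [5] showed that no peripheral eigenvalue has index above $\nu$. He also showed that the Kraus operators of the averaged limit of $\Phi^n/\|\Phi^n\|$ span an ideal in the algebra generated by the $K_i$. Counting critical diagonal blocks, as is standard for matrix products (see [6]), gives upper bounds on growth.

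For nonnegative matrices much more is known. The space $\mathcal G$ has a nonnegative basis, and $\nu$ is the largest number of basic classes in a chain (Rothblum [7]; see also [8, 9]). Tam and Schneider [10] extended the index theorem to polyhedral cones. I know of no corresponding formula for CP maps.

### New results

Let $A$ be the unital algebra generated by the $K_i$, without adjoints, and let $\mathfrak r$ be its Jacobson radical. For a simple $A$-module $S$, let $r(S)$ be the spectral radius of $\sum K_i\otimes\bar K_i$ on $S\otimes\bar S$. Every simple module is a composition factor of $H$, so $r(S)\le1$.

Call $S$ *basic* if $r(S)=1$. Let $S_1,\dots,S_s$ be the basic modules up to isomorphism, and let $m_\alpha$ be the multiplicity of $S_\alpha$ in a composition series of $H$. Define two two-sided ideals of $A$.

- $I$ is the smallest ideal such that $A/I$ has no basic module.
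- The *drift ideal* $D$ is defined as follows. View $\Phi_\alpha=\sum_iK_i\otimes\overline{K_i|_{S_\alpha}}$ as a matrix over $A$, and let $P_\alpha$ be its Riesz idempotent at $1$. Then $D$ is generated by the entries of all the matrices $(\Phi_\alpha-1)P_\alpha$.

Set
$$F_0=A,\quad F_1=I,\quad F_2=I\mathfrak rI,\qquad F_{k+1}=I\mathfrak rF_k+DF_{k-1}\quad(k\ge2).$$
Let $n_\alpha$ be the multiplicity of $S_\alpha$ in the submodule $\{v\in H:F_2v=0\}$.

**Theorem A (structure).** Let $\mathcal N=\bigoplus_\alpha M_{m_\alpha}(\mathbb C)$. There are CP maps $\iota:\mathcal N\to\mathcal M$ and $\pi:\mathcal M\to\mathcal N$ with the following properties.

1. The map $\iota$ is a linear bijection onto $\mathcal G$, the map $\pi\iota$ is unipotent, and $\iota\pi$ is a polynomial in $\Phi$.
2. For every $k$, $\ker(\Phi-1)^k=\iota\big(\ker(\pi\iota-1)^k\big)$.
3. There is a corner $\mathcal N_0\cong\bigoplus_\alpha M_{n_\alpha}(\mathbb C)$ of $\mathcal N$ such that $\iota$ and $\pi$ restrict to mutually inverse maps between $\mathcal N_0$ and $\operatorname{span}\mathcal E^+$. In particular, $\mathcal E^+=\iota(\mathcal N_0^+)$.

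The existence of CP maps with property 1 determines $\mathcal N$ up to \*-isomorphism.

In particular, $\mathcal G$ always has a basis of positive elements.

For a subspace $W\subseteq A$, let $\Gamma(W)$ be the map $X\mapsto\sum_b bXb^*$, where $b$ runs over a fixed basis of $W$. Write $Y\lesssim Y'$ if $cY'-Y$ is CP for a constant $c$ independent of the parameter. Write $\asymp$ when this holds in both directions.

**Theorem B (index and growth).** We have
$$\nu=\max\{k:F_k\ne0\}.$$
More precisely, for all small $\varepsilon>0$ and all large $n$,
$$(1+\varepsilon-\Phi)^{-1}\asymp\sum_{k\ge0}\varepsilon^{-k}\,\Gamma(F_k),\qquad \sum_{j<n}\Phi^j\asymp\sum_{k\ge0}n^k\,\Gamma(F_k).\tag{2}$$

It follows that the Kraus operators of the leading Laurent coefficient of the resolvent span exactly $F_\nu$. Also, for every nonzero linear functional $f$ on $A$,
$$\sum_{j<n}\ \sum_{i_1,\dots,i_j}|f(K_{i_1}\cdots K_{i_j})|^2\asymp n^{\max\{k\,:\,f(F_k)\ne0\}}.$$
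The inner sums are the squared norms of the matrix product states with a boundary studied in [11].

Put $m=\sum m_\alpha$ and $\ell=\max\{k:(I\mathfrak r)^{k-1}I\neq0\}$. For a nonnegative matrix, $\ell$ is Rothblum's chain length (Section 8).

**Corollary C.**

1. We have $\ell\le\nu\le\min(2\ell-1,\ \ell+m-s)$. Every pair with $\ell\le\nu\le2\ell-1$ occurs.
2. We have $\dim\mathcal E=1$ if and only if all $m_\alpha=1$ and $\ell=s$.
3. If $\Phi$ is also completely copositive, then all $m_\alpha=1$ and $\nu=\ell$.
4. Formula (1) holds if and only if $\dim\operatorname{End}_A(pH)=\sum n_\alpha^2$. Hypothesis (H) implies this equality, and it also implies $\nu=1$.

Parts 2 and 4 replace the sufficient conditions in the uniqueness and structure theorems of [1] by necessary and sufficient ones. We do not claim a closed formula for the smaller Jordan blocks, nor that $\iota$ is an order isomorphism on all of $\mathcal N$.

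Lemma 1 below is standard in the theory of matrix product states [12], and the count $\dim\mathcal G=\sum m_\alpha^2$ follows directly from it. The use of the Choi matrix of the resolvent follows [5]. The graded rescaling in Section 4, with extra weight on the drift, is modelled on central limit theorems for nilpotent groups [13].

## 2. Positive tensors

Let $W$ be a finite-dimensional complex vector space. Call $Y\in W\otimes\bar W$ *Hermitian* if it is fixed by the antilinear flip $a\otimes\bar b\mapsto b\otimes\bar a$. Write $Y\ge0$ if $Y=\sum a_i\otimes\bar a_i$, and then put $\operatorname{supp}Y=\operatorname{span}\{a_i\}$. In a basis, these notions are Hermitian matrix, positive semidefinite matrix and range. We use the following elementary facts.

- A positive tensor with support $W'$ dominates a positive multiple of any Hermitian element of $W'\otimes\bar W'$.
- For a linear map $f$, the map $f\otimes\bar f$ preserves order.
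- The support of a sum of positive tensors is the sum of their supports.
- If $W$ is an algebra, the flip is multiplicative, so products of Hermitian tensors are Hermitian. Products of positive tensors are positive, and $\operatorname{supp}(YY')=\operatorname{supp}Y\cdot\operatorname{supp}Y'$.

Identify $a\otimes\bar b$ with the map $X\mapsto aXb^*$. Then $\Phi=\sum K_i\otimes\bar K_i$ lies in $\mathbb A=A\otimes\bar A$. By Choi's theorem, positivity in $\mathbb A$ is complete positivity.

Let $P$ be the Riesz idempotent of $\Phi$ at $1$. It is a real polynomial in $\Phi$, hence Hermitian. Put
$$R_\varepsilon=(1+\varepsilon-\Phi)^{-1}=\sum_{j\ge0}(1+\varepsilon)^{-j-1}\Phi^j\ \ge0 .$$

## 3. Reduction to the basic modules

**Lemma 1.** Let $S,S'$ be simple $A$-modules. Then $1$ is an eigenvalue of $\Phi$ on $S\otimes\bar S'$ if and only if $S\cong S'$ and $S$ is basic. In that case $P$ acts on $S\otimes\bar S$ as $X\mapsto\operatorname{Tr}(\sigma X)\rho$, with $\rho$ and $\sigma$ positive definite.

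*Proof.* Give $S,S'$ inner products, and let $k_i,k_i'$ be the actions of $K_i$ on them. The range of a positive eigenvector is a submodule. So $\Phi$ on $\operatorname{End}(S)$ has a positive definite eigenvector $\rho$ for $r(S)$. Likewise its adjoint has such an eigenvector $\sigma$. After changing the inner products, we may assume
$$\sum k_ik_i^*=r(S)1,\qquad \sum k_i'k_i'^*=r(S')1 .$$

Suppose $X=\sum k_iXk_i'^*$ and $\|X\|=1$. For $v$ in the nonzero subspace $\ker(1-X^*X)$,
$$\|v\|^2=\|Xv\|^2\le r(S)\sum\|Xk_i'^*v\|^2\le r(S)\sum\|k_i'^*v\|^2=r(S)r(S')\|v\|^2 .$$
Hence both modules are basic and equality holds throughout. Equality in the second inequality makes $\ker(1-X^*X)$ invariant under the $k_i'^*$, so it is all of $S'$. Equality in the first gives $Xk_i'^*=k_i^*X$, because the row $(k_i)$ is a coisometry. So $X^*$ is a module isomorphism.

If $S=S'$ is basic, the fixed space is therefore one-dimensional by Schur's lemma. The normalized map is unital, hence power bounded, so the eigenvalue $1$ is algebraically simple. Normalizing $\operatorname{Tr}(\sigma\rho)=1$ gives the formula for $P$. ∎

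By lifting idempotents from $A/\mathfrak r$, choose idempotents $e_1,\dots,e_s\in A$ with $e_\alpha e_\beta=0$ for $\alpha\neq\beta$, such that $e_\alpha$ has rank one on $S_\alpha$ and kills all other simple modules. Then $\dim e_\alpha H=m_\alpha$. Put
$$e=\sum e_\alpha,\qquad B=eAe,\qquad J=e\mathfrak re,\qquad Q=\sum e_\alpha\otimes\bar e_\alpha .$$
Thus $B=\bigoplus\mathbb Ce_\alpha\oplus J$. A quotient of $A$ has no basic module exactly when $e$ vanishes in it, so $I=AeA$.

**Lemma 2.** The element $C=QPQ$ is invertible in $Q\mathbb AQ$. The Hermitian elements $U=PQ$ and $V=C^{-1}QP$ satisfy $VU=Q$ and $UV=P$.

*Proof.* The simple $\mathbb A$-modules are the $S\otimes\bar S'$. Both $P$ and $Q$ vanish on all of them except the $S_\alpha\otimes\bar S_\alpha$. There they are rank-one idempotents, with
$$QPQ=c_\alpha Q,\qquad PQP=c_\alpha P,\qquad c_\alpha=\operatorname{Tr}(\sigma e_\alpha\rho e_\alpha^*)>0 .$$
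So $QPQ$ is invertible in $Q\mathbb AQ$, and $PQP$ is invertible in $P\mathbb AP$. Clearly $VU=Q$. Finally, $UV\in P\mathbb AP$ and $UV\cdot PQP=PQP$, so $UV=P$. ∎

Define the Hermitian elements
$$N=V(\Phi-1)U,\qquad \Theta_\varepsilon=\sum_{j\ge0}\varepsilon^{-j}N^j,\qquad N^0=Q .$$
The sum is finite because $N^j=V(\Phi-1)^jU$. We have
$$(\Phi-1)^jP=UN^jV,\qquad \varepsilon R_\varepsilon P=U\Theta_\varepsilon V,\qquad R_\varepsilon(1-P)=O(1).\tag{3}$$
Since $QU=C$ and $VQ=Q$, this gives
$$\varepsilon QR_\varepsilon Q=C\Theta_\varepsilon+O(\varepsilon).\tag{4}$$

Now $Q\mathbb AQ=\bigoplus_{\alpha,\beta}e_\alpha Be_\beta\otimes\overline{e_\alpha Be_\beta}$. The coefficient of $e_\alpha\otimes\bar e_\alpha$ in $N$ is zero, since $N$ is nilpotent. As $N$ is Hermitian, it has the form
$$N=\sum_\alpha\big(g_\alpha\otimes\bar e_\alpha+e_\alpha\otimes\bar g_\alpha\big)+Z,\qquad g_\alpha\in e_\alpha Je_\alpha,\quad Z=QZQ\in J\otimes\bar J.\tag{5}$$

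Put $W_0=B$. For $k\ge1$, let $W_k$ be the span of the products of total weight at least $k$, where each factor is either an element of $J$, counted with weight $1$, or one of the $g_\alpha$, counted with weight $2$. These are decreasing ideals of $B$ that vanish for large $k$. They satisfy
$$W_1=J,\qquad W_iW_j\subseteq W_{i+j},\qquad W_k=JW_{k-1}+\sum_\alpha g_\alpha W_{k-2}\quad(k\ge2).$$

**Lemma 3.** We have $D=\sum_\alpha Ag_\alpha A$, and $F_{k+1}=AW_kA$ for all $k\ge0$.

*Proof.* Restrict the second tensor factor to $S_\alpha$. This is a homomorphism from $\mathbb A$ to a matrix algebra over $A$. It sends $(\Phi-1)P$ to $(\Phi_\alpha-1)P_\alpha$, and by (5) it sends $N$ to $g_\alpha\otimes\overline{e_\alpha|_{S_\alpha}}$. Since $(\Phi-1)P=UNV$ and $N=V(\Phi-1)PU$, the entries of these two matrices generate the same ideal. This proves the first claim.

The second claim is clear for $k=0,1$. The inductive step follows from
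$$I\mathfrak r\cdot AW_{k-1}A=AJW_{k-1}A,\qquad D\cdot AW_{k-2}A=\sum_\alpha Ag_\alpha W_{k-2}A .\qquad∎$$

## 4. A positive definite scaling limit

Let $B^\circ=\bigoplus_kB^\circ_k$, with $B_k^\circ=W_k/W_{k+1}$, be the associated graded algebra. Write $[b]_k$ for the class of $b\in W_k$. We keep the names $e_\alpha$ and $Q$ for their classes in degree zero. By the definition of $W_k$, the algebra $B^\circ$ is generated by the $e_\alpha$, the space $B_1^\circ$, and the elements $\gamma_\alpha=[g_\alpha]_2$.

Choose complements $W_k=W_k'\oplus W_{k+1}$. Define a linear isomorphism $\delta_\varepsilon:B\to B^\circ$ by $\delta_\varepsilon b=\varepsilon^{k/2}[b]_k$ for $b\in W_k'$. Then $\Delta_\varepsilon=\delta_\varepsilon\otimes\bar\delta_\varepsilon$ is an order isomorphism, and it stays bounded as $\varepsilon\to0$.

For $Y\in\mathbb W_k:=\sum_{i+j=k}W_i\otimes\bar W_j$, the limit
$$[Y]_k=\lim_{\varepsilon\to0}\varepsilon^{-k/2}\Delta_\varepsilon Y$$
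exists. On elementary tensors it is $[a\otimes\bar b]_{i+j}=[a]_i\otimes\overline{[b]_j}$. Hence $[YY']_{k+k'}=[Y]_k[Y']_{k'}$.

By (5), $N\in\mathbb W_2$ and $[N]_2=G+Z_0$, where
$$G=\sum_\alpha(\gamma_\alpha\otimes\bar e_\alpha+e_\alpha\otimes\bar\gamma_\alpha),\qquad Z_0=[Z]_2\in B_1^\circ\otimes\overline{B_1^\circ}.$$
Also $[C]_0=C_0:=\sum c_\alpha e_\alpha\otimes\bar e_\alpha$. Both $C_0$ and its inverse in the $Q$-corner are positive, with support $B_0^\circ$.

Put $\Omega=\sum_{j\ge0}(G+Z_0)^j$, with zeroth term $Q$. This sum is finite for degree reasons. Using (4), as $\varepsilon\to0$ we obtain
$$\Delta_\varepsilon\Theta_\varepsilon\to\Omega,\qquad \Delta_\varepsilon(\Theta_\varepsilon C^{-1})\to\Omega C_0^{-1},\qquad \Delta_\varepsilon(\varepsilon QR_\varepsilon Q)\to C_0\Omega .\tag{6}$$

The next lemma is the key step. It shows that every direction in $J/W_2$ contributes to growth.

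**Lemma 4.** The tensor $Z_0$ is positive, and its support is all of $B_1^\circ$.

*Proof.* Since $QR_\varepsilon Q\ge0$, (6) gives $C_0\Omega\ge0$, and so $\Omega\ge0$. Projecting both tensor factors onto $B_1^\circ$ gives $Z_0\ge0$.

Let $J'\subseteq J$ be the preimage of $\operatorname{supp}Z_0\subseteq J/W_2$. It contains $J^2$ and all the $g_\alpha$. Since $Z_0=QZ_0Q$, it is stable under multiplication by the $e_\alpha$ on both sides. So $J'$ is an ideal of $B$.

Suppose $J'\ne J$, and choose $v\in e_\alpha Je_\beta\setminus J'$ for some $\alpha,\beta$. Let $A'=A/AJ'A$. Since $B\cap AJ'A=J'$, the image of $v$ in $A'$ is nonzero. For the rest of the proof we work with images in $A'\otimes\bar A'$.

There $N=0$, by (5) and the definition of $J'$. So (3) gives
$$P=\lim_{\varepsilon\to0}\varepsilon R_\varepsilon\ge0,\qquad \Phi P=P\Phi=P .$$
The second relation shows that $\operatorname{supp}P$ is an ideal of $A'$. Consider
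$$Y=P(v\otimes\bar v)P\ge0 .$$
It has three properties:

- $Y\ne0$, because $QYQ=C(v\otimes\bar v)C$.
- $Y^2=0$, because $vAv\subseteq J^2\subseteq J'$.
- $\operatorname{supp}Y\subseteq\operatorname{supp}P$, because $\operatorname{supp}P$ is an ideal.

By the last property, $P-tY\ge0$ for some $t>0$. Therefore
$$P-ntY=(P-tY)^n\ge0\qquad\text{for all }n\geq1 .$$
Dividing by $n$ and letting $n\to\infty$ gives $Y\le0$. This contradicts $Y\ge0$ and $Y\neq0$. ∎

**Proposition 5.** For small $\varepsilon>0$,
$$\Theta_\varepsilon\ \asymp\ \Theta_\varepsilon C^{-1}\ \asymp\ \varepsilon QR_\varepsilon Q\ \asymp\ \sum_{k\ge0}\varepsilon^{-k}\Gamma(W_k).$$
In particular, all these elements are positive.

*Proof.* Put $u_\alpha(t)=e_\alpha+\sum_{k\ge1}t^k\gamma_\alpha^k/k!$. In the $Q$-corner we have $\exp(tG)=\sum_\alpha u_\alpha(t)\otimes\overline{u_\alpha(t)}$. Hence
$$\Omega_0:=\sum_{j\ge0}G^j=\sum_\alpha\int_0^\infty \exp(-t)\;u_\alpha(t)\otimes\overline{u_\alpha(t)}\,dt .$$
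So $\Omega_0\ge0$, and its support is spanned by the $e_\alpha$ and the powers of the $\gamma_\alpha$.

Expanding $\Omega$ in words in $G$ and $Z_0$ gives
$$\Omega=\sum_{j\ge0}(\Omega_0Z_0)^j\,\Omega_0 .$$
By Lemma 4, every term is positive, and the support of the sum contains every product of the generators of $B^\circ$. Thus $\Omega$ has support $B^\circ$, that is, it is positive definite. The same then holds for $\Omega C_0^{-1}$ and $C_0\Omega$.

The tensors $\Delta_\varepsilon\big(\sum_k\varepsilon^{-k}\Gamma(W_k)\big)$ also converge to a positive definite limit, since the $k$-th summand converges to a positive tensor with support $B_k^\circ$.

By (6), all four Hermitian families in the statement therefore have positive definite limits after applying $\Delta_\varepsilon$. Since $\Delta_\varepsilon$ is an order isomorphism, they are comparable. ∎

## 5. Proof of Theorem B

Write $\Gamma_\varepsilon=\sum_k\varepsilon^{-k}\Gamma(F_k)$.

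**Upper bound.** By (3),
$$R_\varepsilon=O(1)+\sum_{j\geq0}\varepsilon^{-j-1}UN^jV .$$
The $O(1)$ term is Hermitian, so it is $\lesssim\Gamma(A)$.

We have $N^j\in\mathbb W_{2j}$. By Lemma 3, the Hermitian element $UN^jV$ is therefore a finite sum of terms $x\otimes\bar y+y\otimes\bar x$ with $x\in F_{a+1}$, $y\in F_{b+1}$ and $a+b=2j$. Each such term satisfies
$$\varepsilon^{-j-1}(x\otimes\bar y+y\otimes\bar x)\le\varepsilon^{-a-1}x\otimes\bar x+\varepsilon^{-b-1}y\otimes\bar y\lesssim\Gamma_\varepsilon .$$
Thus $R_\varepsilon\lesssim\Gamma_\varepsilon$.

**Lower bound.** Choose $d$ such that words of length at most $d$ in the $K_i$ span $A$. Then $\Sigma=\sum_{j\le d}\Phi^j$ has support $A$. Consequently $R_\varepsilon\gtrsim\Sigma\gtrsim\Gamma(F_0)$, and both $\Sigma Q$ and $Q\Sigma$ are $\lesssim\Sigma$.

The series for $R_\varepsilon$ gives $\Phi^jR_\varepsilon\le(1+\varepsilon)^jR_\varepsilon$. With Proposition 5 we get, for every $k\geq0$,
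$$R_\varepsilon\gtrsim\Sigma R_\varepsilon\Sigma\gtrsim\Sigma\,(QR_\varepsilon Q)\,\Sigma\gtrsim\varepsilon^{-k-1}\,\Sigma\,\Gamma(W_k)\,\Sigma .$$
The tensor $\Sigma\,\Gamma(W_k)\,\Sigma$ has support $AW_kA=F_{k+1}$. Hence there are constants $c_1,c_2>0$ with
$$c_1\Gamma_\varepsilon\le R_\varepsilon\le c_2\Gamma_\varepsilon$$
for small $\varepsilon$. The formula for $\nu$ follows, since $\nu$ is the order of the pole of the resolvent at $1$.

**Partial sums.** Let $\Sigma_n=\sum_{j<n}\Phi^j$. The series for the resolvent gives $\Sigma_n\le3R_{1/n}$. For fixed $\lambda>1$ it also gives
$$R_{\lambda/n}\le\Sigma_n+q_nR_{1/n},\qquad q_n=\Big(\frac{1+1/n}{1+\lambda/n}\Big)^n\longrightarrow \exp(1-\lambda).$$
Thus $\Sigma_n\ge(c_1\lambda^{-\nu}-c_2q_n)\,\Gamma_{1/n}$ for large $n$. Choosing $\lambda$ with $c_1\lambda^{-\nu}>c_2\exp(1-\lambda)$ completes the proof of (2). ∎

## 6. Proof of Theorem A

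**The algebra.** Take $\mathcal N=\bigoplus_\alpha\operatorname{End}(e_\alpha H)$. Map $\mathcal N$ to $\operatorname{End}(H)$ by $(X_\alpha)\mapsto\sum X_\alpha$, extending each $X_\alpha$ by zero on $(e_\alpha H)^\perp$. Map back by $X\mapsto(e_\alpha Xe_\alpha^*)_\alpha$. Both maps are CP, and their composites are $\mathrm{id}_{\mathcal N}$ and $Q$. So we may identify $\mathcal N$, with its matrix order, with the range of $Q$.

**Positivity of $R_\varepsilon P$.** By (3), $R_\varepsilon P\in\mathbb AQ\mathbb A\subseteq I\otimes\bar I$. Let $\kappa:A\to I$ be a linear projection. By Theorem B,
$$R_\varepsilon P=(\kappa\otimes\bar\kappa)(R_\varepsilon)-(\kappa\otimes\bar\kappa)\big(R_\varepsilon(1-P)\big)\ge\big(c_1\varepsilon^{-1}-O(1)\big)\,\Gamma(I).$$
This is positive for small $\varepsilon$.

**Properties 1 and 2.** Fix $\varepsilon$ so small that $\Pi=\varepsilon R_\varepsilon P$ and $\Theta_\varepsilon C^{-1}$ are positive. Write $\Theta=\Theta_\varepsilon$ and define
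$$\iota=\Pi Q=U\Theta,\qquad \pi=(\Theta C^{-1})\,Q\,\Pi=\Theta^2V .$$
Both are products of CP maps. By Lemma 2,
$$\pi\iota=\Theta^3,\qquad \iota\pi=\Pi^3,\qquad (\Phi-1)\iota=\iota N,\qquad \pi(\Phi-1)=N\pi .$$
The element $\Theta$ is unipotent, and $U$ maps $\mathcal N$ bijectively onto $\operatorname{ran}P=\mathcal G\subseteq\mathcal M$. Also $\Pi$ is a polynomial in $\Phi$. Restricting $\pi$ to $\mathcal M$ gives property 1.

Property 2 holds because $\Theta^3-Q$ equals $N$ times an invertible polynomial in $N$.

**Property 3.** Put
$$H_\alpha^0=\{v\in e_\alpha H:Jv=0\},\qquad \mathcal N_0=\bigoplus_\alpha\operatorname{End}(H^0_\alpha).$$
Since $F_2=AJA$, we have $H^0_\alpha=e_\alpha\{v:F_2v=0\}$, which has dimension $n_\alpha$.

If $X\in\mathcal N_0$, then $NX=0$ by (5). Hence $\iota X\in\mathcal E$ and $\pi\iota X=X$.

Conversely, let $Y\in\mathcal E^+$ and put $X=\pi Y\ge0$. Then $\iota X=\Pi^3Y=Y$ and $NX=0$. By Proposition 5, there is $c>0$ such that for all small $\eta>0$,
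$$X=\Theta_\eta(X)\ge c\,\eta^{-1}\,\Gamma(J)(X).$$
Letting $\eta\to0$ gives $\Gamma(J)(X)=0$. So $J$ kills the range of $X$, and hence the range of each of its positive summands $X_\alpha$. Thus $X\in\mathcal N_0^+$.

**Uniqueness.** We need one more lemma.

**Lemma 6.** Let $\Xi$ be a CP map on a finite-dimensional C\*-algebra, with $\Xi^2$ unipotent. Then some sequence of maps
$$X\mapsto y^{-1/2}\,\Xi(y^{1/2}Xy^{1/2})\,y^{-1/2},\qquad y>0,$$
converges to a \*-automorphism $\Xi_0$ with $\Xi_0^2=\mathrm{id}$ and with the same spectrum as $\Xi$.

*Proof.* Take $y=(1+\eta-\Xi)^{-1}(1)>0$. Then $\Xi(y)\le(1+\eta)y$, so the displayed map has norm at most $1+\eta$. A limit point $\Xi_0$ as $\eta\to0$ is a CP contraction with the same characteristic polynomial as $\Xi$. A unipotent contraction is the identity, so $\Xi_0^2=\mathrm{id}$.

Now $1=\Xi_0^2(1)\le\Xi_0(1)\le1$, so $\Xi_0$ is unital. A unital CP map with a unital CP inverse gives equality in the Schwarz inequality, so it is a \*-isomorphism. ∎

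Suppose $(\mathcal N',\iota',\pi')$ also has property 1. The maps $\iota\pi$ and $\iota'\pi'$ commute and are unipotent on $\mathcal G$, so their product is unipotent on $\mathcal G$. Hence the CP map
$$\Xi(X,X')=(\pi\iota'X',\ \pi'\iota X)$$
on $\mathcal N\oplus\mathcal N'$ has unipotent square. The automorphism from Lemma 6 interchanges the two summands, so $\mathcal N\cong\mathcal N'$. This completes the proof of Theorem A. ∎

## 7. Proof of Corollary C

**Part 1.** We have $(I\mathfrak r)^{k-1}I=AJ^{k-1}A$, so $\ell$ is the least integer with $J^\ell=0$. By Theorem B and Lemma 3, $\nu-1$ is the largest weight of a nonzero product, where the empty product has weight $0$. This gives $\nu\ge\ell$.

Consider a nonzero product with $j$ factors, of which $t$ are counted as drift elements $g_\alpha$. Its weight is $j+t$, and $t\le j\le\ell-1$. The nilpotent algebra $e_\alpha Je_\alpha$ acts faithfully on $e_\alpha H$, so its $m_\alpha$-th power vanishes. Thus $g_\alpha$ occurs at most $m_\alpha-1$ times, and $t\le m-s$. This proves both upper bounds.

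For sharpness, fix $1\le a\le\ell$. On $\mathbb C^\ell$, with matrix units $E_{ij}$, take
$$K_0=1+\sum_{i<a}E_{i,i+1},\qquad K_i=E_{i,i+1}\quad(a\le i<\ell).$$
Here $P=Q=1$, $N=\Phi-1$ and $g=K_0-1$. The product $g^{a-1}K_a\cdots K_{\ell-1}=E_{1\ell}$ has $\ell-1$ factors and weight $\ell+a-2$.

Grade the upper triangular matrices by giving $E_{i,i+1}$ degree $2$ for $i<a$ and degree $1$ otherwise. Then $W_k$ lies in degrees at least $k$, and the top degree is $\ell+a-2$. So the chain length is $\ell$ and $\nu=\ell+a-1$.

**Part 2.** We have $\dim\mathcal E=1$ exactly when $\nu=\dim\mathcal G=\sum m_\alpha^2$. The algebra $J$ acts faithfully and nilpotently on $eH$, so $\ell\le m$. By part 1,
$$\nu\le2m-s=\sum(2m_\alpha-1)\le\sum m_\alpha^2 .$$
Equality throughout forces every $m_\alpha=1$. In that case part 1 gives $\nu=\ell$, while $\dim\mathcal G=s$.

**Part 3.** The map $\pi\Phi\iota=\Theta^3(Q+N)$ is unipotent, CP and completely copositive. Its limit in Lemma 6 is the identity of $\mathcal N$, which is therefore completely copositive. So $\mathcal N$ is commutative, and part 1 gives $\nu=\ell$.

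**Part 4.** On $pH$, put $K_i'=\zeta^{-1/2}K_i\zeta^{1/2}$. The CP map $\Phi'$ with these Kraus operators is unital. Its fixed space is \*-closed and contains the unit, so it is spanned by its positive cone $\zeta^{-1/2}\mathcal E^+\zeta^{-1/2}$. By Theorem A it has dimension $\sum n_\alpha^2$. We have
$$\mathcal C_\zeta\subseteq\{K_i'\}'\subseteq\operatorname{Fix}\Phi' ,$$
and the commutant in the middle is isomorphic to $\operatorname{End}_A(pH)$.

Formula (1) says that the outer two spaces agree, which implies the stated equality of dimensions. Conversely, if the dimensions agree, then $\{K_i'\}'=\operatorname{Fix}\Phi'$ is \*-closed, and so equals $\mathcal C_\zeta$.

Now assume (H). Extend $\omega$ to $\operatorname{End}(H)$ by taking the block diagonal part. The extension is invariant and faithful on $\operatorname{End}(pH)$.

Put $H^0=\sum H^0_\alpha$. Since $\iota,\pi\in\mathbb A$ and $pH$ is a submodule, property 3 of Theorem A gives $pH=AH^0$. The submodule $H_1=\mathfrak r\,pH$ satisfies $eH_1=JH^0=0$, so it has no basic composition factor. By Lemma 1, $1-\Phi$ is invertible on $\operatorname{End}(H_1)$. Hence $\omega$ vanishes there, and faithfulness gives $H_1=0$.

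Thus $pH$ is semisimple and is generated by $e(pH)=H^0$. It follows that $pH\cong\bigoplus S_\alpha^{\oplus n_\alpha}$, which gives the equality of dimensions.

Finally, $Y=(\Phi-1)^{\nu-1}P(1)=\lim\varepsilon^\nu R_\varepsilon(1)$ is a nonzero element of $\mathcal E^+$. If $\nu\ge2$, then $\omega(Y)=0$, contradicting (H). ∎

## 8. Special cases and examples

**Planar algebras.** Let $x\in\mathscr P_{2,\pm}$ be an $\mathfrak F$-positive element of a C\*-planar algebra, with spectral radius $r>0$. The Perron–Frobenius space of [1] is the $r$-eigenspace of $\Phi_x(y)=y*\widehat x$ on $\mathscr P_{1,\pm}$. This map is CP, since it has the form $y\mapsto w^*(y\otimes\widehat x)w$, where $w$ is a cup tangle and $\widehat x\ge0$.

For every polynomial $f$ we have $\Phi_{f(x)}=f(\Phi_x)$. The leading Laurent coefficient of $(z-x)^{-1}$ at $r$ acts nontrivially on $\mathscr P_{1,\pm}$, by [1, Proposition 3.1 and Remark 3.2]. So $x$ and $\Phi_x$ have the same spectral radius and the same pole order there. All our results apply to $\Phi_x/r$, and Theorem B computes the pole order appearing in [1, §5.1].

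**Nonnegative matrices.** For a nonnegative matrix $(a_{ij})$, the Kraus operators are $\sqrt{a_{ij}}\,E_{ij}$. The basic modules correspond to the basic classes, and each has multiplicity one. Take $e_\alpha=E_{i_\alpha i_\alpha}$, with one index $i_\alpha$ in each basic class. Then $J$ is spanned by the $E_{i_\alpha i_\beta}$ for distinct classes such that $\alpha$ has access to $\beta$. So $\ell$ is the largest number of basic classes in a chain, and $\nu=\ell$. This is Rothblum's index theorem, and Theorem A gives a nonnegative basis of $\mathcal G$.

**Formula (1) can fail, even when $\nu=1$.** On $\mathbb C^3$, take
$$\Phi(y_1,y_2,y_3)=\Big(y_1,\ y_2,\ \frac{y_1+y_2}{2}\Big).$$
The extreme rays of $\mathcal E^+$ are spanned by $(2,0,1)$ and $(0,2,1)$. Their supports overlap, whereas (1) would make them disjoint. So the conclusion of [1, Theorem 5.11] must change once (H) is dropped.

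**The drift ideal is necessary.** On $\mathbb C^2$, the Kraus families $\{1,E_{12}\}$ and $\{1+E_{12}\}$ generate the same algebra. They have the same invariant subspaces and the same basic module. Their indices are $2$ and $3$. So no formula in terms of those data alone can give $\nu$.

## References

1. L. Huang, A. Jaffe, Z. Liu, J. Wu, *The quantum Perron–Frobenius space*, arXiv:2305.18971.
2. D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978), 345–355.
3. M.-D. Choi, E. G. Effros, *Injectivity and operator spaces*, J. Funct. Anal. 24 (1977), 156–209.
4. G. Lindblad, *A general no-cloning theorem*, Lett. Math. Phys. 47 (1999), 189–196.
5. J. E. Pascoe, *The outer spectral radius and dynamics of completely positive maps*, Israel J. Math. 244 (2021), 945–969.
6. V. Yu. Protasov, R. M. Jungers, *Resonance and marginal instability of switching systems*, arXiv:1411.0497.
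7. U. G. Rothblum, *Algebraic eigenspaces of nonnegative matrices*, Linear Algebra Appl. 12 (1975), 281–292.
8. H. Schneider, *The elementary divisors, associated with 0, of a singular M-matrix*, Proc. Edinburgh Math. Soc. 10 (1956), 108–122.
9. D. J. Richman, H. Schneider, *On the singular graph and the Weyr characteristic of an M-matrix*, Aequationes Math. 17 (1978), 208–234.
10. B.-S. Tam, H. Schneider, *On the invariant faces associated with a cone-preserving map*, Trans. Amer. Math. Soc. 353 (2001), 209–245.
11. M. Florido-Llinàs, Á. M. Alhambra, D. Pérez-García, J. I. Cirac, *Uniform matrix product states with a boundary*, arXiv:2512.11968.
12. J. I. Cirac, D. Pérez-García, N. Schuch, F. Verstraete, *Matrix product density operators: renormalization fixed points and boundary theories*, Ann. Phys. 378 (2017), 100–149.
13. P. Crépel, A. Raugi, *Théorème central limite sur les groupes nilpotents*, Ann. Inst. H. Poincaré B 14 (1978), 145–164.
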